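\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\newcommand{\cDr}{\overline{\mathrm{Dr}}{}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}

\title[The Dressian in laminar orthants]{The Dressian equals the tropical Grassmannian in every laminar orthant}
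\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer and Williams proved that the three-term Pl\"ucker relations cut out the tropicalization of the positive orthant of the real Grassmannian. We prove the same statement for every \emph{laminar} orthant, in which the sign of $p_I$ is a product of arbitrary signs $\epsilon_A(|I\cap A|)$ over a laminar family of intervals $A$. These orthants include the sign-regular matrices of every signature and all Lawrence oriented matroids. The equality extends to the closed orthant, over any ordered valued field. It follows that every oriented matroid in a closed laminar orthant is realizable, which generalizes da Silva's conjecture. Finally, we show by an example that the product form of the signs cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

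The \emph{tropical Grassmannian} \cite{SS} records the valuations of the Pl\"ucker coordinates of linear spaces over a valued field. The \emph{Dressian} is the outer approximation to it given by the three-term Pl\"ucker relations. The approximation is usually poor, but Speyer and Williams \cite{SW}, and independently Arkani-Hamed, Lam and Spradlin \cite{ALS}, showed that it is exact when all Pl\"ucker coordinates are required to be positive. Their theorem also holds when coordinates may vanish, and it has been extended to flag varieties of consecutive ranks \cite{Bor,JLLO,BEW} and of ranks $(1,n-1)$ \cite{Ola}. All of these results concern the positive orthant.

Any other sign pattern $\chi$ of the Pl\"ucker coordinates has its own \emph{chirotropical Grassmannian} $\Trop^\chi Gr_{k,n}$ and \emph{chirotropical Dressian} $\Dr^\chi_{k,n}$. These were introduced by Cachazo, Early and Zhang \cite{CEZ} in the study of scattering amplitudes; see also \cite{CLY} on the compatibility of chirotopes with matroid subdivisions. Antolini and Early \cite{AE} asked when the two spaces agree. They showed by computer that they do for $k=3$ and $n\le 8$, and found a sign pattern for $Gr_{4,8}$ where they do not. Apart from small cases, the only orthants in which equality was known, as far as we are aware, are the relabelings and reorientations of the positive one.

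Let $\cF$ be a family of intervals of $[n]$, any two of which are nested or disjoint. For each $A\in\cF$ choose an arbitrary function $\epsilon_A:\Z\to\{\pm1\}$. We call the sign pattern
\begin{equation}\label{eq:laminar}
\chi(I)=\prod_{A\in\cF}\epsilon_A(|I\cap A|),\qquad I\in\tbinom{[n]}{k},
\end{equation}
\emph{laminar}. Our main result is the following; see Theorems~\ref{thm:main} and~\ref{thm:chart}.

\begin{theorem*}
For all $k$ and $n$ and every laminar sign pattern $\chi$, we have
\[\Trop^\chi Gr_{k,n}=\Dr^\chi_{k,n}.\]
Projection onto a suitable set of coordinates maps this space homeomorphically onto $\R^{k(n-k)+1}$.
\end{theorem*}

The empty family gives the theorem of Speyer and Williams. A single initial interval gives the classical \emph{sign-regular matrices} \cite{GK}, with any signature. The chain of all initial intervals gives the \emph{Lawrence oriented matroids} \cite{LW,RS}. These alone fall into at least $2^{k(n-k)-n}/n!$ isomorphism classes, which is $2^{(1/4-o(1))n^2}$ for $k=\lfloor n/2\rfloor$.

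Our second result, Theorem~\ref{thm:closed}, allows Pl\"ucker coordinates to vanish.

\begin{theorem*}
Let $\chi$ be laminar. Every valuated matroid satisfying the $\chi$-signed three-term relations is realized, over any ordered valued field with the given value group, by a matrix with $\chi(I)p_I\ge0$ for all $I$.
\end{theorem*}

With the trivial valuation we obtain Corollary~\ref{cor:dasilva}.

\begin{corollary*}
An oriented matroid whose nonzero basis signs agree with a laminar sign pattern is realizable over $\Q$.
\end{corollary*}

For $\chi\equiv1$ this is da Silva's conjecture, proved by Ardila, Rinc\'on and Williams \cite{ARW} and again in \cite{SW}. Laminar orthants contain matroids, such as $M(K_4)$, that are not positroids in any ordering.

From \cite{SW} we take the strategy of finding coordinates that can be prescribed freely and that determine all others through three-term relations. There, these coordinates come from plabic graphs and the cluster structure. We construct them from the tree of intervals instead, using column operations and a greedy argument on matroid bases. The proofs do not use the positive case. Other recursive constructions of real matrices with prescribed signs appear in \cite{CY} for sign-regular matrices and in \cite{KL} for stacked polytopes.

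We do not classify all orthants in which equality holds. We do show that the most obvious enlargement of our class is too large: equality can fail when $\chi(I)$ is an arbitrary function of the numbers $|I\cap A|$, $A\in\cF$.

The paper is organized as follows. Section~\ref{sec:orthants} introduces laminar orthants. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:closed} extends it to closed orthants. Section~\ref{sec:om} gives applications to oriented matroids, and Section~\ref{sec:counter} gives the counterexample.

\section{The real Grassmannian and its laminar orthants}\label{sec:orthants}

Fix $0<k<n$. For a $k\times n$ matrix, $p_I$ is the maximal minor on the columns $I$, taken in increasing order. Juxtaposition of sets and elements denotes disjoint union. We identify a matroid with its set of bases, and refer to \cite{Ox,BLSWZ} for matroids and oriented matroids.

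\subsection{Sign patterns and three-term relations}
Let $S$ and $Q=\{a,b,c,d\}$ be disjoint subsets of $[n]$, with $|S|=k-2$ and $a,b,c,d$ in cyclic order. The \emph{three-term relation} $(S,Q)$ is
\begin{equation}\label{eq:three}
p_{Sac}\,p_{Sbd}=p_{Sab}\,p_{Scd}+p_{Sad}\,p_{Sbc}.
\end{equation}
Given a sign pattern $\chi:\binom{[n]}k\to\{\pm1\}$, we put
\[q_I=\chi(I)\,p_I.\]
The \emph{orthant} of $\chi$ is the set where all $q_I>0$, and the \emph{closed orthant} is the set where all $q_I\geq 0$. The pattern $\chi$ is a \emph{uniform chirotope} if each three-term relation, written in the $q_I$, says that one of its three monomials is the sum of the other two. We call that monomial the \emph{long term}.

\subsection{Laminar sign patterns}
Let $\chi$ be as in \eqref{eq:laminar}. By adding intervals with $\epsilon_A\equiv1$, we always assume that $\cF$ is a binary tree. That is, $[n]\in\cF$, and each member with at least two elements is the disjoint union of two members, its \emph{children}.

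If $|Q|=4$, then a minimal member of $\cF$ meeting $Q$ at least twice meets it in exactly two elements, which are consecutive in $Q$. So the next lemma applies to every three-term relation.

\begin{lemma}\label{lem:sign}
Let $Q=\{a,b,c,d\}$ be in cyclic order, and suppose that some member of $\cF$ meets $Q$ in $\{a,b\}$. Then the relation $(S,Q)$ reads
\[
q_{Sac}\,q_{Sbd}-q_{Sad}\,q_{Sbc}=\eta\,q_{Sab}\,q_{Scd},\qquad
\eta=\prod_{\substack{A\in\cF\\|A\cap Q|=2}}\epsilon_A(|S\cap A|)\,\epsilon_A(|S\cap A|+2).
\]
In particular $\chi$ is a uniform chirotope, and $q_{Sab}\,q_{Scd}$ is not the long term.
\end{lemma}

\begin{proof}
If $|A\cap Q|\ne2$, then $\epsilon_A$ contributes the same sign to all three terms of \eqref{eq:three}. If $|A\cap Q|=2$, then $A\cap Q$ is $\{a,b\}$ or $\{c,d\}$, since $\cF$ is laminar. In that case $\epsilon_A$ contributes the stated factor to $p_{Sab}\,p_{Scd}$ and a square to each other term.
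\end{proof}

\begin{example}\label{ex:SR}
To a $k\times m$ matrix $X$, associate the matrix $(\mathrm{Id}_k\mid X')$ with $X'_{ij}=(-1)^{k-i}X_{k+1-i,j}$. Its Pl\"ucker coordinates are the minors of $X$, and $p_I$ is a minor of order $k-|I\cap[k]|$; see \cite[Section 3]{Pos}. The matrix $X$ is \emph{sign-regular} if the sign of each nonzero minor is a prescribed function of its order. Thus each signature gives a laminar sign pattern, using only the interval $[k]$.
\end{example}

\begin{example}\label{ex:Lawrence}
A \emph{Lawrence oriented matroid} is a sign pattern $\chi(\{i_1<\dots<i_k\})=\prod_r a_{r,i_r}$, where $(a_{r,j})$ is a $k\times n$ matrix of signs. The pairs $(r,s)$ with $r\le s<i_r$ index the boxes of the Young diagram of $I$. Telescoping shows that the Lawrence patterns are those of the form
\[\chi(I)=\sigma_0\prod_{r\le s<i_r}\sigma_{r,s}\]
for signs $\sigma_0$ and $\sigma_{r,s}$. Since $s<i_r$ if and only if $|I\cap[s]|<r$, they are laminar. By triangularity, their values on the $k(n-k)+1$ rectangular diagrams, including the empty one, can be chosen freely. Relabeling, reorientation and negation produce at most $2^{n+1}n!$ patterns from a given one, which gives the count in the introduction.
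\end{example}

\begin{remark}
Laminarity is forced if all choices of signs in \eqref{eq:laminar} are to be chirotopes. Indeed, after replacing intervals by complements we may assume that none contains $n$. Suppose that $A$ and $A'$ overlap without being nested, and that $2\le k\le n-2$. Take $a\in A\setminus A'$, $b\in A\cap A'$, $c\in A'\setminus A$ and $d=n$. Then $\epsilon_A$ and $\epsilon_{A'}$ can be chosen to negate both terms on the right of \eqref{eq:three}.
\end{remark}

\section{The laminar Dressian equals the laminar tropical Grassmannian}\label{sec:main}

An \emph{ordered valued field} is an ordered field $K$ with a surjective valuation $\val:K\to\Gamma\cup\{\infty\}$ such that $\val(x+y)=\min(\val x,\val y)$ for $x,y\ge0$. Examples are the field $\mathcal R$ of real Hahn series with real exponents, where $\Gamma=\R$, and the field $\Q$ with $\Gamma=\{0\}$.

\begin{definition}
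Let $\chi$ be a uniform chirotope. The \emph{closed Dressian} $\cDr^\chi(\Gamma)$ is the set of functions $P:\binom{[n]}k\to\Gamma\cup\{\infty\}$ such that:
\begin{itemize}
\item the \emph{support} $\{I:P_I\ne\infty\}$ is a matroid;
\item in each three-term relation, the value of the long term is the minimum of the values of the other two, where $q_Iq_J$ has value $P_I+P_J$.
\end{itemize}
A \emph{realization} of $P$ over $K$ is a $k\times n$ matrix with $q_I\ge0$ and $\val q_I=P_I$ for all $I$.
\end{definition}

\begin{definition}[\cite{CEZ,AE}]
The \emph{chirotropical Dressian} $\Dr^\chi_{k,n}$ is the set of points of $\cDr^\chi(\R)$ with finite coordinates. The \emph{chirotropical Grassmannian} $\Trop^\chi Gr_{k,n}$ is the set of $P\in\R^{\binom{[n]}k}$ such that each nonzero real polynomial in the Pl\"ucker ideal, written in the $q_I$, has terms of both signs among its terms of least value.
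\end{definition}

We have $\Trop^\chi Gr_{k,n}\subseteq\Dr^\chi_{k,n}$, and a finite vector with a realization over $\mathcal R$ lies in $\Trop^\chi Gr_{k,n}$.

\begin{theorem}\label{thm:main}
Let $\chi$ be laminar, and let $K$ be an ordered valued field with value group $\Gamma$. Every point of $\cDr^\chi(\Gamma)$ with finite coordinates has a realization over $K$. In particular, $\Trop^\chi Gr_{k,n}=\Dr^\chi_{k,n}$.
\end{theorem}

We prepare for the proof by ordering the Pl\"ucker coordinates. We allow some of them to vanish, since this is needed in Section~\ref{sec:closed}.

\subsection{Refining a partition}\label{sec:refine}
Let $\Pi$ be a partition of $[n]$ into members of $\cF$, called \emph{blocks}. A set is \emph{$\Pi$-justified} if it meets each block in an initial segment of that block. A matroid is \emph{$\Pi$-symmetric} if it is invariant under all permutations within blocks. Fix a $\Pi$-symmetric matroid $M$ of rank $k$.

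Let $D$ be a block with children $B<C$, and let $\Pi'$ be obtained by splitting $D$ into $B$ and $C$. Put $R=[n]\setminus D$. Write $B_b$ for the first $b$ elements of $B$, and define $C_c$ likewise. A $\Pi'$-justified set has the form $B_bC_cZ$, with $Z\subseteq R$ justified, and we call $(b,c)$ its \emph{type}. It is $\Pi$-justified exactly when $b=|B|$ or $c=0$.

We treat each remaining type in one \emph{step}, in order of increasing $c$ and, for fixed $c$, of decreasing $b$. At a given step, a $k$-set is \emph{old} if it is $\Pi$-justified, or is $\Pi'$-justified of a type already treated.

Consider the step $(b,c)$. Let $g$ be the $(b+1)$st element of $B$, let $h$ be the $c$th element of $C$, and put $X=B_bC_{c-1}$. The sets to be treated are the $XhZ$. Let
\[\cZ=\{Z\subseteq R \text{ justified}: XgZ\in M\}=\{Z\subseteq R\text{ justified}: XhZ\in M\}.\]
If $Z,Z'\in\cZ$ differ by one exchange, then Lemma~\ref{lem:sign} gives a relation
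\begin{equation}\label{eq:step}
q_{XhZ}\,q_{XgZ'}=q_{XhZ'}\,q_{XgZ}\pm q_{Xgh(Z\cap Z')}\,q_{X(Z\cup Z')}.
\end{equation}
We write $Z\to Z'$ if the sign is $+$, so that the left side is the long term.

\begin{lemma}\label{lem:old}
\begin{enumerate}
\item Every set in \eqref{eq:step} other than $XhZ$ and $XhZ'$ is old.
\item Adding $t$ times column $g$ to column $h$ changes no old coordinate, and changes $q_{XhZ}$ by $\pm t\,q_{XgZ}$. If all coordinates outside $M$ vanish, they continue to vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Unions and intersections of justified sets are justified. The sets in (1) therefore have types $(b+1,c-1)$, $(b+1,c)$ and $(b,c-1)$, all of which are old.

The column operation changes only the $q_{Th}$ with $g,h\notin T$, and it adds $\pm t\,q_{Tg}$ to them. An old set containing $h$ has a type $(b',c')$ with $c'\ge c$. This forces $b'>b$, so the set contains $g$. The last claim holds because $Th\in M$ if and only if $Tg\in M$.
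\end{proof}

The next lemma is the place where the product form \eqref{eq:laminar} is essential.

\begin{lemma}\label{lem:sink}
If $\cZ\ne\emptyset$, then some $Z_0\in\cZ$ can be reached from every $Z\in\cZ$ by a directed path $Z\to\dots\to Z_0$.
\end{lemma}

\begin{proof}
We may assume that $R\ne\emptyset$. We first reroot the tree at $D$. Order $R$ by going around $[n]$ cyclically, starting just after $D$. Let $\cG$ consist of the members of $\cF$ disjoint from $D$, together with the nonempty complements of the members containing $D$. If $A\supseteq D$ has parent $A'$, then $[n]\setminus A$ is the disjoint union of $A'\setminus A$ and $[n]\setminus A'$. Hence $\cG$ is a binary tree of intervals of $R$, with root $R$. It contains every block other than $D$.

Let $Z=Yy'$ and $Z'=Yy$ lie in $\cZ$, with $y$ before $y'$. Apply Lemma~\ref{lem:sign} with $S=XY$ and the cyclically ordered elements $g,h,y,y'$. It shows that $Z\to Z'$ if $\eta=1$, and $Z'\to Z$ otherwise. The sets $A$ contributing to $\eta$ are those for which $A$ or its complement is a member $G'$ of $\cG$ containing $y$ and $y'$. Correspondingly, $|S\cap A|$ equals $|Z\cap G'|-1$ or $k-1-|Z\cap G'|$. We conclude:
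\begin{itemize}
\item[$(*)$] Fix a non-singleton $G\in\cG$, and fix the numbers $|Z\cap G'|$ for all $G'\supseteq G$ in $\cG$. Then $G$ has a child $H$ such that every exchange in $\cZ$ replacing an element of $G\setminus H$ by an element of $H$ is an arrow.
\end{itemize}

List the members of $\cG$ that are not contained in a block as $G_1,\dots,G_m$, with parents before children. Their children are unions of blocks. Let $N_0$ consist of all $Z\subseteq R$, justified or not, with $XgZ\in M$. This is a minor of $M$. We construct matroids $N_0\supseteq N_1\supseteq\dots\supseteq N_m$, each invariant under permutations within blocks, such that $|Z\cap G|$ is constant on $N_j$ whenever $G$ is $R$ or a child of one of $G_1,\dots,G_j$.

On $N_{j-1}$, the intersection sizes with $G_j$ and its ancestors are constant. Let $H$ be the child of $G_j$ given by $(*)$, and let $N_j$ consist of the bases of $N_{j-1}$ that maximize $|Z\cap H|$. This is the matroid $(N_{j-1}|H)\oplus(N_{j-1}/H)$, and it has the required properties.

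Now let $Z\in N_{j-1}\setminus N_j$ be justified. Since $Z\cap H$ does not span $H$ in $N_{j-1}$, some basis exchange increases $|Z\cap H|$. The element removed lies in $G_j\setminus H$, because $|Z\cap G_j|$ is constant. By symmetry, we may take it to be the last element of $Z$ in its block, and take the element added to be the first one missing from its block. The result $Z'\in N_{j-1}$ is justified, and $Z\to Z'$ by $(*)$. Repeating this, we reach $N_j$, and eventually $N_m$.

All bases of $N_m$ meet each block in the same number of elements. So exactly one of them is justified, and we take it as $Z_0$.
\end{proof}

\subsection{Lifting a point of the Dressian}

\begin{proposition}\label{prop:lift}
Let $P\in\cDr^\chi(\Gamma)$ have $\Pi$-symmetric support $M$. Suppose that some matrix over $K$ has $q_I=0$ for all $I\notin M$, and has $q_I>0$ and $\val q_I=P_I$ for all $\Pi$-justified $I\in M$. Then $P$ has a realization over $K$.
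\end{proposition}

\begin{proof}
Call $q_I$ \emph{correct} if $q_I\ge0$ and $\val q_I=P_I$. Every set is justified for the partition into singletons, so it suffices to pass from $\Pi$ to $\Pi'$.

Consider one step, and suppose that the old coordinates and the coordinates outside $M$ are correct. If $\cZ=\emptyset$, there is nothing to do. Otherwise $q_{XgZ_0}\ne0$, so by Lemma~\ref{lem:old} a column operation can give $q_{XhZ_0}$ any value while keeping those coordinates correct. Choose a positive value of valuation $P_{XhZ_0}$.

Suppose that $Z\to Z'$ and that $q_{XhZ'}$ is correct. The two terms on the right of \eqref{eq:step} are nonnegative, and the first is positive. Also $q_{XgZ'}>0$. Hence $q_{XhZ}>0$, and
\[
\val q_{XhZ}+P_{XgZ'}=\min\bigl(P_{XhZ'}+P_{XgZ},\ P_{Xgh(Z\cap Z')}+P_{X(Z\cup Z')}\bigr)=P_{XhZ}+P_{XgZ'}.
\]
So $q_{XhZ}$ is correct. By Lemma~\ref{lem:sink}, this applies in turn to every $Z\in\cZ$.
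\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Pi=\{[n]\}$. The support is the uniform matroid, and the only justified $k$-set is $[k]$. Apply Proposition~\ref{prop:lift} to any matrix with $q_{[k]}>0$ and $\val q_{[k]}=P_{[k]}$.
\end{proof}

The same construction parametrizes the Dressian.

\begin{theorem}\label{thm:chart}
For laminar $\chi$, there is a collection $\cC\subseteq\binom{[n]}k$ of size $k(n-k)+1$ such that the projection $\Dr^\chi_{k,n}\to\R^{\cC}$ is a bijection with continuous piecewise linear inverse.
\end{theorem}

\begin{proof}
Refine $\{[n]\}$ down to singletons, with $M$ uniform. Let $\cC$ consist of $[k]$ and the sets $XhZ_0$ from all steps with $\cZ\neq\emptyset$. Using \eqref{eq:step} along the paths of Lemma~\ref{lem:sink}, we obtain subtraction-free rational expressions $F_I$ with $q_I=F_I(q|_\cC)$ for every matrix with $q|_{\cC}>0$. The same recursion gives $P_I=(\Trop F_I)(P|_\cC)$ on $\Dr^\chi_{k,n}$. So the projection is injective, and its inverse is given by the $\Trop F_I$.

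By Lemma~\ref{lem:old}, any positive values of $q|_\cC$ are attained by a matrix, which then lies in the orthant. Over $\mathcal R$, this shows that the projection is surjective. Over $\R$, it shows that $\R_{>0}^\cC$ is homeomorphic to an open subset of the punctured affine cone over $Gr_{k,n}$. Hence $|\cC|=k(n-k)+1$.
\end{proof}

\section{The closed orthant and valuated matroids}\label{sec:closed}

In this section we remove the assumption that the coordinates are finite.

\begin{theorem}\label{thm:closed}
Let $\chi$ be laminar, and let $K$ be an ordered valued field with value group $\Gamma$. Every point of $\cDr^\chi(\Gamma)$ has a realization over $K$.
\end{theorem}

We will remove the factors $\epsilon_A$ one at a time, starting with an innermost interval. The first lemma lets us make the support symmetric on that interval. It is a tropical form of the classical device of smoothing by a totally nonnegative matrix close to the identity \cite{GK}; compare the tropical bridges of \cite{ALS}.

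\begin{lemma}\label{lem:smooth}
Let $\chi$ be laminar and invariant under the transposition of $g$ and $h$, where $|g-h|=1$. Let $P\in\cDr^\chi(\Gamma)$ and $\tau\in\Gamma$. Define
\[P'_{Th}=\min(P_{Th},\ \tau+P_{Tg})\qquad\text{for }g,h\notin T,\]
and $P'_I=P_I$ for all other $I$. Then $P'\in\cDr^\chi(\Gamma)$.
\end{lemma}

\begin{proof}
Let $M$ be the support of $P$. The support of $P'$ is obtained by adding an element freely to the flat spanned by $g$ and $h$, deleting $h$, and renaming the new element $h$. So it is a matroid \cite[Section 7.2]{Ox}.

For the rest of the proof we write $\oplus$ for minimum and write tropical products multiplicatively. Consider a relation $(S,Q)$. If $g\in S$ or $h\notin S\cup Q$, none of its coordinates change. Three cases remain.

\emph{Case 1: exactly one of $g,h$ is in $Q$.} The transposition preserves $\chi$ and the order on $Q$. So it carries the long term of $(S,Q)$ to the long term of the transposed relation. In each term, one factor is modified and the other is fixed by the transposition. The relation for $P'$ is therefore the tropical sum of the relation for $P$ and $\tau$ times the transposed relation for $P$.

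\emph{Case 2: $Q=\{g,h,y,y'\}$.} The terms $p_{Sgy}\,p_{Shy'}$ and $p_{Sgy'}\,p_{Shy}$ lie on opposite sides of \eqref{eq:three} and receive the same sign from $\chi$. So one of them is long. Passing to $P'$ adds $\tau P_{Sgy}P_{Sgy'}$ tropically to both of them and leaves the third term alone. This preserves the relation.

\emph{Case 3: $S=Th$ and $g\notin S\cup Q$.} By Theorem~\ref{thm:main} there is a real matrix in the orthant of $\chi$. Modulo its columns $S$, the columns $Qg$ span five distinct lines in a plane. Rename the elements of $Q$ so that these lines occur in the cyclic order $g,1,2,3,4$. In each relation among them, the long term is then the crossing one. Put $w_{ij}=P'_{Sij}$ and $u_i=P'_{Sgi}=P_{Sgi}$. By Case 1,
\begin{equation}\label{eq:uw}
w_{il}u_j=w_{ij}u_l\oplus w_{jl}u_i\qquad(i<j<l),
\end{equation}
and we must prove that $w_{13}w_{24}=w_{12}w_{34}\oplus w_{14}w_{23}$. Three uses of \eqref{eq:uw} give
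\begin{align*}
u_2w_{13}w_{24}&=w_{12}w_{24}u_3\oplus w_{23}w_{24}u_1\\
&=w_{12}w_{34}u_2\oplus w_{23}(w_{12}u_4\oplus w_{24}u_1)=u_2(w_{12}w_{34}\oplus w_{14}w_{23}).
\end{align*}
So we are done if $u_2$ is finite and, by reversing the order, if $u_3$ is finite. If $u_2=u_3=\infty$ and $u_1$ is finite, then \eqref{eq:uw} gives $w_{23}=w_{24}=w_{34}=\infty$, and all three terms are infinite. The case where $u_4$ is finite is symmetric.

Suppose finally that all $u_i$ are infinite. We have $w=x\oplus\tau y$, where $x_{ij}=P_{Thij}$ and $y_{ij}=P_{Tgij}$ both satisfy the desired relation. We may assume that neither is identically infinite. Then $g$ and $h$ are parallel in $(M/T)|Qgh$, so $x$ and $y$ are supported on the same matroid. In the relation $(Ti,\{g,h,j,l\})$ for $P$, the term $u_iP_{Tijl}$ is infinite, and it is not long by Case 2. Hence $x_{ij}y_{il}=x_{il}y_{ij}$. The bases of a matroid are connected by exchanges, so $x$ and $y$ are proportional. Thus $w$ is proportional to $x$, and satisfies the relation.
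\end{proof}

Once the support is symmetric on an innermost interval, we can discard the signs attached to it. The quadratic weight below is of the kind used for the tree spaces of \cite{Sp}.

\begin{lemma}\label{lem:untwist}
Let $A\in\cF$, and suppose that $\epsilon_{A'}\equiv1$ for all $A'\subsetneq A$. Let $\chi^\flat$ be obtained from $\chi$ by replacing $\epsilon_A$ with $1$. Let $\Pi$ consist of $A$ and singletons, and let $\bar I$ be the $\Pi$-justified set obtained from $I$ by permuting $A$. If $P\in\cDr^\chi(\Gamma)$ has $\Pi$-symmetric support, then for some $N\in\Gamma$ the vector
\[P^\flat_I=P_{\bar I}+\tbinom{|I\cap A|}2N\]
lies in $\cDr^{\chi^\flat}(\Gamma)$ and has the same support as $P$.
\end{lemma}

\begin{proof}
The supports agree by symmetry. Note that $\chi$ is invariant under permutations of $A$. Consider a relation $(S,Q)$.

If $|Q\cap A|\ge3$, its three terms have the same value under $P^\flat$.

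If $|Q\cap A|\le1$, choose a permutation of $A$ sending $S\cap A$ to an initial segment, and the element of $Q\cap A$, if there is one, to the next position. This permutation preserves $\chi$ and the order on $Q$, and it sends each of the six sets $I$ to $\bar I$. All three terms receive the same multiple of $N$, and by Lemma~\ref{lem:sign} the patterns $\chi$ and $\chi^\flat$ have the same long term. So the relation for $P^\flat$ follows from a relation for $P$.

If $Q\cap A=\{a,b\}$, the two terms separating $a$ from $b$ have equal value, and one of them is long by Lemma~\ref{lem:sign}. It remains to make the value of the third term at least as large. If that value is finite, then so is the value of the other two, by the symmetric exchange property. With $s=|S\cap A|$, we have $\binom{s+2}2+\binom s2-2\binom{s+1}2=1$. So the condition is a finite lower bound on $N$. We choose $N$ to satisfy these finitely many bounds.
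\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We induct on the number of $A\in\cF$ with $\epsilon_A\not\equiv1$, for all fields at once. Let $A$ be a minimal such interval, or let $A=[n]$ if there is none. Let $P\in\cDr^\chi(\Gamma)$.

The Laurent series field $\widetilde K=K((z))$ is an ordered valued field. A series with lowest term $cz^m$ has the sign of $c$, and has valuation $(m,\val c)$ in the lexicographically ordered group $\widetilde\Gamma=\Z\times\Gamma$. Regard $\Gamma$ as $\{0\}\times\Gamma$. Apply Lemma~\ref{lem:smooth} with $\tau=(1,0)$ to ordered pairs of consecutive elements of $A$, until no such operation enlarges the support. The result $\widetilde P\in\cDr^\chi(\widetilde\Gamma)$ has support invariant under all permutations of $A$. If $P_I$ is finite, then $\widetilde P_I=(0,P_I)$. Otherwise $\widetilde P_I$ is infinite or has positive first coordinate.

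We claim that $\widetilde P$ has a realization over $\widetilde K$. In the base case its support is uniform, and Theorem~\ref{thm:main} applies. In the inductive step, form $\widetilde P^\flat$ as in Lemma~\ref{lem:untwist}. By induction it has a realization over $\widetilde K$ for the pattern $\chi^\flat$. Choose $\nu>0$ of valuation $N$, and put $\lambda_r=\epsilon_A(r)\,\nu^{-\binom r2}$. Multiply one row of the realization by $\lambda_0$, and multiply the column indexed by the $r$th element of $A$ by $\lambda_r/\lambda_{r-1}$. This multiplies each justified coordinate $p_I$ by $\lambda_{|I\cap A|}$, and does not change which coordinates vanish. The new matrix satisfies the hypotheses of Proposition~\ref{prop:lift} for $\chi$ and $\widetilde P$, which proves the claim.

The Pl\"ucker coordinates of a realization of $\widetilde P$ lie in $K[[z]]$. Their constant terms satisfy all the Pl\"ucker relations and are not all zero, so they are the maximal minors of a matrix over $K$. For this matrix, $q_I$ is positive of valuation $P_I$ when $P_I$ is finite, and is zero otherwise.
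\end{proof}

\section{Oriented matroids in laminar orthants are realizable}\label{sec:om}

We now apply our results to oriented matroids, which need not be uniform. We view a chirotope as a function on $k$-sets by listing each set in increasing order.

\begin{corollary}\label{cor:dasilva}
Let $\chi$ be laminar, and let $\psi:\binom{[n]}k\to\{0,\pm1\}$ be a chirotope with $\psi(I)\in\{0,\chi(I)\}$ for all $I$. Then $\psi$ is realizable over $\Q$.
\end{corollary}

\begin{proof}
Put $P_I=0$ if $\psi(I)\ne0$, and $P_I=\infty$ otherwise. The support is a matroid. The three-term chirotope axiom for $\psi$ says that the long term of a relation is nonzero exactly when one of the other two terms is nonzero. Thus $P\in\cDr^\chi(\{0\})$, and we apply Theorem~\ref{thm:closed} with $K=\Q$.
\end{proof}

\begin{example}
The matrix
\[\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}\]
has nonnegative minors of orders $1$ and $2$, and determinant $-1$. By Example~\ref{ex:SR}, it gives a point in a closed laminar orthant of $Gr_{3,6}$. The nonbases are $126$, $145$, $234$ and $356$, so the matroid is $M(K_4)$. This is not a positroid for any ordering of the ground set.
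\end{example}

We also obtain a test for equality that does not mention a family of intervals. The point $P^\circ_I=\sum_{\{i,j\}\subseteq I}\min(i,j)$, where the sum is over two-element subsets, gives the Gelfand--Tsetlin degeneration of the Grassmannian.

\begin{corollary}
If $\chi$ is a uniform chirotope with $P^\circ\in\Dr^\chi_{k,n}$, then $\Trop^\chi Gr_{k,n}=\Dr^\chi_{k,n}$.
\end{corollary}

\begin{proof}
For $a<b<c<d$ we have $P^\circ_{Sac}+P^\circ_{Sbd}=P^\circ_{Sad}+P^\circ_{Sbc}<P^\circ_{Sab}+P^\circ_{Scd}$. So $q_{Sab}\,q_{Scd}$ is not long, which means that
\[\chi(Sac)\chi(Sbd)=\chi(Sad)\chi(Sbc).\]
If the Young diagram of $I$ is not a rectangle, it has two removable corners. Then $I=Sbd$ with $a=b-1$ and $c=d-1$ outside $I$, and the identity determines $\chi(I)$ from smaller diagrams. Hence $\chi$ is determined by its values on rectangles. Lawrence patterns satisfy the same identities by Lemma~\ref{lem:sign}, and they take arbitrary values on rectangles by Example~\ref{ex:Lawrence}. So $\chi$ is a Lawrence pattern, and Theorem~\ref{thm:main} applies.
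\end{proof}

\section{An orthant where equality fails}\label{sec:counter}

One might hope that Theorem~\ref{thm:main} needs only that $\chi(I)$ be determined by the numbers $|I\cap A|$, for $A$ in a laminar family of intervals. This is false already for four disjoint intervals. The first example of failure in $Gr_{4,8}$ is due to Antolini and Early \cite{AE}; the point of the one below is the form of its signs.

\begin{proposition}
Let $A_i=\{2i-1,2i\}$ for $1\le i\le4$. There is a realizable uniform chirotope $\chi$ of rank $4$ on $[8]$ such that $\chi(I)$ depends only on the numbers $|I\cap A_i|$, and $\Trop^\chi Gr_{4,8}\ne\Dr^\chi_{4,8}$.
\end{proposition}

\begin{proof}
Let $V$ have columns $v_{2i-1}=e_i$ and $v_{2i}=e_i+\delta(e_1+e_2+e_3+e_4)$, for small $\delta>0$. If $I$ meets every $A_i$, then $p_I(V)=1+O(\delta)$. If $I$ contains $A_i$, misses $A_j$ and meets the other two pairs, then $p_I(V)=\pm\delta+O(\delta^2)$, with a sign depending only on $i$ and $j$. The remaining sets are the six unions $A_i\cup A_j$, and their minors vanish. Let $\chi$ be the sign pattern of a small generic perturbation of $V$. Each of the six unions is determined by its intersection sizes, so $\chi$ has the required form.

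Let $P_I=1$ for five of the six unions, and $P_I=0$ for all other $I$. Sets in different terms of a three-term relation differ by a single exchange, so at most one term of any relation involves the six unions. Such a term is not long, since it vanishes at $V$ while the other two are positive. Hence $P\in\Dr^\chi_{4,8}$.

If $P$ were in $\Trop^\chi Gr_{4,8}$, it would be in the tropical Grassmannian. It would then be the vector of valuations of the Pl\"ucker coordinates of a matrix over a valued field \cite{SS}. The residues of these coordinates would represent the matroid whose nonbases are the five chosen unions. This is the V\'amos matroid, which is not representable over any field \cite{Ox}.
\end{proof}

\end{document}
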